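\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Expl}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\tr}{tr}

\title{Versal non-commutative deformations from a cyclic vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kawamata's theorem on versal non-commutative deformations of partial simple collections of perverse coherent sheaves.
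The original statement needs a correction: its cone is not always perverse, and has to be replaced by a cokernel.
We also simplify the proofs of his symmetry theorem for rational curves and of the Donovan-Wemyss conjecture for deformations of Laufer's flops.
\end{abstract}

\maketitle

\tableofcontents

14A22, 14D15, 14E30, 16S38.

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The aim of this paper is to prove the main theorem of Kawamata \cite{K} directly from the definition of a non-commutative (NC) deformation.
All references to \cite{K} are to its arXiv version.

\vskip 1pc

Let $Y$ be projective over the spectrum $X$ of a complete local ring, and let $P = \bigoplus_{i=1}^m P_i$ be a tilting generator with endomorphism algebra $A$.
The associated category $\Perv(Y/X)$ has one simple object $s_i$ for each summand $P_i$.
For a set of indices $J$, \cite{K}~Theorem 2.1 describes the versal NC deformation of $\bigoplus_{j \in J} s_j$.
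It also identifies the parameter algebra with $A/I$, where $I$ is generated by the endomorphisms factoring through the $P_i$ with $i \notin J$.

The proof in \cite{K} uses the construction of versal deformations by iterated extensions (\cite{Kmulti}), the case $J = \{1,\dots,m\}$ (\cite{Kperv}), and a description of cotangent spaces (\cite{Kformal}).
Our proof (Theorem~\ref{main}) needs none of these, and involves no $\Ext$ groups or DG algebras.
We observe that a deformation over an algebra $\Gamma$ becomes, after applying $\Hom(P,\bullet)$, a free $\Gamma$-module on one vector $v$.
The equation $va = \rho(a)v$ then defines the classifying homomorphism $\rho: A/I \to \Gamma$, and versality holds because $v$ can be lifted along a surjection.

(The principle that deforming one-dimensional modules amounts to deforming an algebra homomorphism is known from Laudal \cite{Laudal} and Segal \cite{Segal}~\S 2.
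Donovan and Wemyss \cite{DW1}, \cite{DW2} used it for contractions with fibers of dimension at most one, and the module-theoretic step of their proof is the closest precursor of ours.
The vector $v$ is an elementary form of the framings in Booth \cite{Booth}.
Our point is that this principle alone proves the theorem for all $P$ and $J$.)

\vskip 1pc

One part of the theorem cannot be proved as stated.
In \cite{K} the versal object is defined to be the cone of an evaluation morphism, and part (1) of the theorem says that this cone is perverse.
This is false for $\mathbf{P}^2$ and for the minimal resolution of an $A_1$ surface singularity (Examples~\ref{plane} and \ref{node}).
The correct object is the cokernel of the same morphism, and for it we prove the theorem with no additional hypothesis.
We also determine exactly when the cone is perverse, in which case it equals the cokernel, and we show that its endomorphism algebra is always $A/I$ (Proposition~\ref{cone}).
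Thus each assertion of the original theorem is proved in all the cases where it is true.
The applications in \cite{K} use only the formula $A/I$ and are not affected by the correction.

\vskip 1pc

The last two sections treat two other results of \cite{K} and are not needed for the main theorem.
The first is the symmetry of the composition of self-extensions of a rational curve (Theorem~\ref{symmetric}).
We replace a calculation in local coordinates by the naturality of an edge homomorphism.

The second is the Donovan-Wemyss conjecture (\cite{DW1}~Conjecture 1.4) for a family of deformations of Laufer's flop, which was also studied by van Garderen \cite{vG}.
Here one has to distinguish $2n+1$ algebras.
This is done in \cite{K}, extending \cite{BW}~Theorem 4.7, by following monomials through a hypothetical isomorphism.
We show that their spaces of derivations have different dimensions (Theorem~\ref{derivation}), which is a linear calculation.
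(The conjecture is now known in general by much deeper methods \cite{JKM}; see also the classification in \cite{BW2}. We use neither result.)

%%%%%%%%%%%%%%%%%%%%%%
\section{Versality for partial simple collections}

Let $k$ be an algebraically closed field, $R$ a complete Noetherian local $k$-algebra with residue field $k$, and $Y \to X = \Spec R$ a projective morphism.
Let $P$ be a {\em tilting generator}, that is, a vector bundle on $Y$ which generates $D(\text{Qcoh}(Y))$ and has no higher self-extensions.
The algebra $A = \End(P)$ is finite over $R$, and
\[
\Phi = R\Hom(P,\bullet): D^b(\coh(Y)) \to D^b(\text{mod-}A)
\]
is an equivalence (\cite{Bondal}, \cite{Rickard}).
By definition, $\Perv(Y/X)$ is the inverse image of the category of finitely generated right $A$-modules.

As in \cite{K}, we take $P = \bigoplus_{i=1}^m P_i$ to contain each indecomposable projective object once, and number the simple objects so that $\dim \Hom(P_i,s_j) = \delta_{ij}$.
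Then the modules $\Phi(s_j)$ are one-dimensional.
The quotient of $A$ by its radical is therefore $k^m$, with basis the projections $e_i$ to the $P_i$.

We fix a non-empty subset $J \subset \{1,\dots,m\}$ and put
\[
s_J = \bigoplus_{j \in J} s_j, \quad P_{J^c} = \bigoplus_{i \notin J} P_i, \quad
e = \sum_{i \notin J} e_i, \quad I = AeA, \quad \bar A = A/I.
\]
Thus $I$ is the ideal generated by the endomorphisms which factor through $P_{J^c}$.
Let $\mathfrak r$ be the radical of $\bar A$, so that $\bar A/\mathfrak r = k^J = \Phi(s_J)$.
Since $\bar A$ is finite over $R$, the algebras $\bar A/\mathfrak r^n$ are finite dimensional and their inverse limit is $\bar A$.

\vskip 1pc

We recall the definitions (\cite{Laudal}, \cite{Kmulti}).
A {\em test algebra} is a finite dimensional $k$-algebra $\Gamma$ with homomorphisms $k^J \to \Gamma \to k^J$ whose composition is the identity, such that the kernel $\mathfrak n$ of the second one is nilpotent.
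We write $e_j \in \Gamma$ for the images of the standard idempotents.
Morphisms between test algebras, and from $\bar A$ to them, must respect the maps from and to $k^J$.

An {\em NC deformation} of $s_J$ over $\Gamma$ is an object $F \in \Perv(Y/X)$ with a left $\Gamma$-action, flat over $\Gamma$, together with a $k^J$-linear isomorphism $k^J \otimes_{\Gamma} F \cong s_J$.
Tensor products are defined in $\Perv(Y/X)$ by free presentations, so they commute with $\Phi$.
Hence a deformation is the same as a $\Gamma$-$A$-bimodule $V = \Phi(F)$, flat over $\Gamma$, with an isomorphism of bimodules $V/\mathfrak nV \cong k^J$.

A formal deformation $Q$ over $\bar A$ induces a deformation $Q_{\rho} = \Gamma \otimes_{\bar A} Q$ for each morphism $\rho: \bar A \to \Gamma$.
It is {\em versal} if the following hold.

\begin{enumerate}
\item[(V1)] Let $\pi: \Gamma \to \Gamma_0$ be a surjection of test algebras, $F$ a deformation over $\Gamma$, and $\rho_0: \bar A \to \Gamma_0$ a morphism with $\Gamma_0 \otimes_{\Gamma} F \cong Q_{\rho_0}$.
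Then $F \cong Q_{\rho}$ for some $\rho$ with $\pi\rho = \rho_0$.

\item[(V2)] If $\mathfrak n^2 = 0$ and $Q_{\rho'} \cong Q_{\rho}$, then $\rho' = \rho$.
\end{enumerate}

The case $\Gamma_0 = k^J$ of (V1) says that every deformation is induced from $Q$.

The following is \cite{K}~Theorem 2.1, with the cokernel in place of the cone.

\begin{Thm}\label{main}
Let $Q$ be the cokernel in $\Perv(Y/X)$ of the evaluation morphism
\begin{equation}\label{ev}
\Hom(P_{J^c},P) \otimes_{\End(P_{J^c})} P_{J^c} \to P.
\end{equation}

(1) $\Phi(Q) = A/I$.

(2) $Q$ is a versal NC deformation of $s_J$.

(3) Its parameter algebra is $\End(Q) = A/I$.
\end{Thm}

\begin{proof}
(1) $\Phi$ sends (\ref{ev}) to the multiplication map $Ae \otimes_{eAe} eA \to A$, whose image is $I$.

\vskip 1pc

(2) and (3).
By (1) we have $\End(Q) = \End_A(\bar A) = \bar A$, acting by left multiplication.
As $\Phi(Q)$ is free of rank one for this action, $Q$ is a formal deformation of $s_J$ over $\bar A$.
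The bimodule $\Phi(Q_{\rho})$ is $\Gamma$ itself, on which $A$ acts from the right through $\rho$.

We prove (V1).
Put $V = \Phi(F)$.
We are given a surjection $\varphi: V \to \Gamma_0$, compatible with the maps to $k^J$, such that
$\varphi(\gamma xa) = \pi(\gamma)\varphi(x)\rho_0(a)$.
Choose $v_0 \in V$ with $\varphi(v_0) = 1$, and put $v = \sum_{j \in J} e_jv_0e_j$.
Then
\begin{equation}\label{vector}
\varphi(v) = 1, \qquad ve_j = e_jv \quad (j \in J), \qquad ve = 0.
\end{equation}
The map $\Gamma \to V$, $\gamma \mapsto \gamma v$, is bijective modulo the nilpotent ideal $\mathfrak n$, hence surjective.
Since $V$ is flat, its kernel $L$ satisfies $L = \mathfrak nL$, so $L = 0$.
We can therefore define a $k$-linear map $\rho: A \to \Gamma$ by
\[
va = \rho(a)v.
\]
It is an algebra homomorphism, because $vaa' = \rho(a)va' = \rho(a)\rho(a')v$.
The three equations (\ref{vector}) give, in order, $\pi\rho = \rho_0$, $\rho(e_j) = e_j$ and $\rho(I) = 0$.
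So $\rho$ is a morphism $\bar A \to \Gamma$ lifting $\rho_0$, and $\gamma \mapsto \gamma v$ is an isomorphism of deformations $Q_{\rho} \cong F$.

We prove (V2).
An isomorphism $Q_{\rho'} \to Q_{\rho}$ is the right multiplication on $\Gamma$ by some $u \in 1 + \mathfrak n$ with $\rho'(a)u = u\rho(a)$ for all $a$.
If $\mathfrak n^2 = 0$, this reads $\rho'(a) = \rho(a)$ for $a \in \mathfrak r$.
The two morphisms also agree on $k^J$, hence on $\bar A = k^J \oplus \mathfrak r$.
\end{proof}

\begin{Rem}\label{sheaves}
If the $s_j$ for $j \in J$ are sheaves up to a common shift, then deforming them as sheaves gives the same functor.
Indeed, by flatness, a deformation in either sense is an iterated extension of the $s_j$.
These iterated extensions form one and the same full subcategory of $D^b(\coh(Y))$.
It is closed under kernels and cokernels in both abelian categories, because $\dim \Hom(s_i,s_j) = \delta_{ij}$ (\cite{Ringel}~\S 1).
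\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison of the cone and the cokernel}

Let $\tilde Q$ be the cone of (\ref{ev}); this is the object called $Q$ in \cite{K}.
We put
\[
T = Ae \otimes_{eAe} eA, \qquad K = \text{Ker}(T \to A).
\]
The complex $\Phi(\tilde Q)$ has cohomology $K$ in degree $-1$ and $\bar A$ in degree $0$.
In \cite{K} the vanishing of $K$ is deduced from the injectivity of $Ae \otimes_k eA \to A \otimes_k A$.
But injectivity can be lost on passing to the tensor products over $eAe$ and $A$:

\begin{Expl}\label{plane}
Let $R = k$, $Y = \mathbf{P}^2$, and let $P = \mathcal{O} \oplus \mathcal{O}(1) \oplus \mathcal{O}(2)$ be Beilinson's tilting generator.
Take $P_{J^c} = \mathcal{O}(1)$, so that $\End(P_{J^c}) = k$.
Then (\ref{ev}) has $\mathcal{O}(1)^3 \to \mathcal{O}(2)$ as a direct summand.
On global sections this is a map $k^9 \to k^6$.
Hence $K \ne 0$ and $\tilde Q \notin \Perv(Y/X)$.
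\end{Expl}

The module $K$ is familiar from the theory of idempotent ideals and derived quotients (\cite{APT}, \cite{Booth}).
A standard argument of that theory gives the general answer:

\begin{Prop}\label{cone}
(1) $\tilde Q \in \Perv(Y/X)$ if and only if $\Ext^2(Q,s_j) = 0$ for all $j \in J$.
In this case $\tilde Q \cong Q$, so that $\tilde Q$ is versal.

(2) $\End(\tilde Q) \cong A/I$ in all cases.
\end{Prop}

\begin{proof}
A free presentation of $Ae$ over $eAe$ gives a presentation of $T$ by direct sums of the projective module $eA$.
Since $\Hom(eA,V) = Ve$, we obtain
\begin{equation}\label{vanishing}
\Hom(T,V) = \Ext^1(T,V) = 0 \quad \text{if } Ve = 0.
\end{equation}
This applies to $\bar A$ and to $S_j = \Phi(s_j)$ for $j \in J$.
It also applies to $K$, because $Te \to Ae$ is bijective.

(1) The sequences $0 \to K \to T \to I \to 0$ and $0 \to I \to A \to \bar A \to 0$ give
\[
\Hom(K,S_j) \cong \Ext^1(I,S_j) \cong \Ext^2(\bar A,S_j) \qquad (j \in J).
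\]
As $K$ is a finitely generated $\bar A$-module, it vanishes if and only if all these groups do.

(2) Put $W = \Phi(\tilde Q)$.
By (\ref{vanishing}) and the triangle $K[1] \to W \to \bar A$, we have $\Hom(T,W) = \Hom(T[1],W) = 0$.
The triangle $T \to A \to W$ then shows that $\End(W) \to \Hom(A,W) = \bar A$ is bijective.
This map is the ring homomorphism $H^0: \End(W) \to \End_A(\bar A)$.
\end{proof}

\begin{Expl}\label{node}
Let $Y \to X$ be the minimal resolution of an $A_1$ surface singularity, with exceptional curve $C$.
Take $P = \mathcal{O}_Y \oplus \mathcal{O}_Y(1)$ as in \cite{VdB} and $P_{J^c} = \mathcal{O}_Y$, so that $s_J = \mathcal{O}_C(-1)[1]$.
Since $\Ext^1(s_J,s_J) = H^0(\mathcal{O}_C(-2)) = 0$, we have $Q = s_J$.
But $\Ext^2(s_J,s_J) = H^1(\mathcal{O}_C(-2)) \ne 0$.
Thus the cone fails to be perverse even for a crepant resolution with one-dimensional fibers.
\end{Expl}

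%%%%%%%%%%%%%%%%%%%%%%
\section{Self-extensions of a smooth rational curve}

The following contains \cite{K}~Theorem 3.1, which is the case $\dim Y = 3$.
(The factorization through $\mathcal{O}_C(-1)$ is taken from the proof there. What changes is the comparison of the two extensions.)

\begin{Thm}\label{symmetric}
Let $C \cong \mathbf{P}^1$ be a curve on a smooth variety $Y$ such that $N_{C/Y} \cong \mathcal{O}_C(1) \oplus N'$ with $H^0(N') = 0$.
Then $gg' = g'g$ in $\Ext^2_Y(\mathcal{O}_C,\mathcal{O}_C)$ for all $g,g' \in \Ext^1_Y(\mathcal{O}_C,\mathcal{O}_C)$.
\end{Thm}

\begin{proof}
For line bundles $L,L'$ on $C$, the local-to-global spectral sequence gives an exact sequence, natural in $L$ and $L'$:
\[
0 \to H^1(L^{-1} \otimes L') \to \Ext^1_Y(L,L') \xrightarrow{\mu} H^0(N_{C/Y} \otimes L^{-1} \otimes L') \to 0.
\]
So $\mu$ is bijective if $\deg L' - \deg L \ge -1$.
Let $\sigma \in H^0(N_{C/Y}(-1))$ be the inclusion of $\mathcal{O}_C(1)$, and put
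$\epsilon = \mu^{-1}(\sigma) \in \Ext^1_Y(\mathcal{O}_C,\mathcal{O}_C(-1))$.
Every section of $N_{C/Y}$ is $\sigma$ times a linear form.
Hence $g = h\epsilon$ and $g' = h'\epsilon$ for some $h,h' \in \Hom(\mathcal{O}_C(-1),\mathcal{O}_C)$.
By naturality, $\mu(h\epsilon h') = hh'\sigma = \mu(h'\epsilon h)$.
Thus $h\epsilon h' = h'\epsilon h$ in $\Ext^1_Y(\mathcal{O}_C(-1),\mathcal{O}_C)$.
Composing with $\epsilon$ gives $gg' = g'g$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Example: the family through Laufer's flop}

Let $k = \mathbf{C}$, $n \ge 1$ and $N = 2n+1$.
For $\lambda \in k^{2n}$ we put
\[
\begin{split}
&q(s) = \sum_{j=1}^{2n} \lambda_js^j, \qquad t = (-w)^n, \qquad u = y + q(-w), \\
&F_{\lambda} = x^2 + uy^2 + wz^2 + uwt^2.
\end{split}
\]
Let $R = k[[x,y,z,w]]/(F_{\lambda})$ and $X_{\lambda} = \Spec R$.
This is the family of \cite{K}~\S 5, completed at the origin.
We write $i(\lambda)$ for the order of $q$ if $\lambda \ne 0$, and put $i(0) = N$.

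The stratification of \cite{K}~Theorem 5.2 comes from one substitution:

\begin{Lem}\label{strata}
Up to isomorphism, $X_{\lambda}$ depends only on $i(\lambda)$.
\end{Lem}

\begin{proof}
Let $\lambda \ne 0$ and $i = i(\lambda)$.
Since $N$ is odd, $4i - 2N \ne 0$, so there is a unit $\tau \in k[[w]]$ with $\tau^{4i-2N}(-w)^i = q(-w)$.
The automorphism
\[
(x,y,z,w) \mapsto (\tau^{3N}x, \ \tau^{2N}y, \ \tau^{3N-2}z, \ \tau^4w)
\]
sends the equation associated with $s^i$ to $\tau^{6N}F_{\lambda}$.
\end{proof}

We recall the resolution of $X_{\lambda}$ from \cite{CM} and \cite{AM}~\S 4, writing their matrices as quaternions.
Let
\[
H = R\langle a,b \rangle/(a^2+u, \ b^2+w, \ ab+ba), \qquad \xi = tba - zb - ya.
\]
Then $H$ is free over $R$ with basis $ba,-b,a,1$, and $(x-\xi)(x+\xi) = F_{\lambda} = 0$.
In this basis, the right multiplications by $x \mp \xi$ are the matrix factorization of Curto-Morrison, specialized to $X_{\lambda}$.
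Let $Y_{\lambda} \to X_{\lambda}$ be the pull-back of their universal flopping contraction.

For $\lambda = 0$ this is Laufer's flopping contraction \cite{Laufer}.
Smoothness along the closed fiber and isolatedness of the singular point are open conditions on $\lambda$.
The substitution above preserves the matrix factorization if we rescale $a,b$ by $\tau^N,\tau^2$, and it allows us to take $\lambda$ arbitrarily close to $0$.
So every $Y_{\lambda} \to X_{\lambda}$ is a flopping contraction of length $2$.
Its exceptional curve $C$ has normal bundle $\mathcal{O}_C(1) \oplus \mathcal{O}_C(-3)$ (\cite{Laufer}, \cite{Reid}).
The tilting generator of \cite{VdB} is $\mathcal{O} \oplus M$, where $M$ has rank $2$ and
\[
H^0(M) = H/H(x-\xi).
\]
The simple object corresponding to $M$ is $\mathcal{O}_C(-1)[1]$.

We recover \cite{K}~Theorem 5.5 as follows.
(The count of relations at the end follows \cite{K}~\S 4.)

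\begin{Thm}\label{algebra}
The parameter algebra of the versal NC deformation of $\mathcal{O}_C$ is
\[
A_{\lambda} = k\langle\langle a,b \rangle\rangle/(ab+ba, \ a^2 + b^N + q(b^2)).
\]
\end{Thm}

\begin{proof}
Twisting by $\det M$ identifies the deformations of $\mathcal{O}_C(-1)$ with those of $\mathcal{O}_C$.
By Theorem~\ref{main} and Remark~\ref{sheaves}, the parameter algebra $\bar A$ is $\End(M)$ modulo the ideal generated by the maps factoring through $\mathcal{O}$.
We may compute homomorphisms of vector bundles on $U = Y_{\lambda} \setminus C = X_{\lambda} \setminus \{0\}$, since $C$ has codimension $2$.

Left multiplication defines $a,b \in \End(M)$.
They anticommute and are generically invertible, so $a,b,ba$ have trace zero.
Let $d: \mathcal{O} \to M$ be the section $1$, and let $c: M \to \mathcal{O}$ send $h$ to the coefficient of $ba$ in $h(x+\xi)$.
Then
\[
cd = t, \quad cad = z, \quad cbd = -y, \quad cbad = x.
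\]
In particular $d$ vanishes nowhere on $U$.

Let $\phi \in \End(M)$.
After subtracting an element of $H$, we may assume that $\phi d = 0$.
Then $\phi$ acts on the line bundle $(M/\mathcal{O}d)\vert_U$ as $\tr \phi$, so $\phi - \tr \phi$ factors through $d$.
Hence $H \to \bar A$ is surjective.

For $2 \times 2$ matrices with $\tr \phi = 0$, the Cayley-Hamilton theorem gives
$\phi\psi + \psi\phi = \tr(\psi)\phi + \tr(\phi\psi)$.
With $\psi = dc$ this becomes $t\phi + c\phi d = 0$ in $\bar A$.
Taking $\phi = a,b,ba$ and using $w = -b^2$, we find in $\bar A$ that
\[
t = b^{2n}, \quad z = -ta, \quad y = b^N, \quad x = -tba, \quad a^2 = -u = -b^N - q(b^2).
\]
Thus $k\langle\langle a,b \rangle\rangle \to \bar A$ is surjective, and its kernel contains the two stated relations.

By the obstruction theory of \cite{Laudal} (see also \cite{Eriksen}), the parameter algebra has a presentation with $\dim \Ext^1$ variables and $\dim \Ext^2$ relations of order at least $2$.
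Both dimensions are $2$ here, by the form of the normal bundle.
So the kernel has two generators as a closed ideal, both of order at least $2$.
Our two relations have linearly independent quadratic parts, hence they generate it by Nakayama's lemma.
\end{proof}

We now distinguish these algebras.
The next theorem contains \cite{K}~Theorem 5.10, and also covers the algebras which are separated there by their abelianizations.
(For commutative moduli algebras of singularities, the use of derivations as an invariant goes back to Yau \cite{Yau}.)

\begin{Thm}\label{derivation}
Let $i = i(\lambda)$ and $r = \min\{2i,N\}$.

(1) $\dim A_{\lambda} = 2N + r$. In particular $\dim A_{\lambda} = 6n+3$ if $i > n$.

(2) $\dim \Der_k(A_{\lambda}) = 4n + 1 + i$.
\end{Thm}

\begin{proof}
For $g \in k[[b]]$, let $g_+$ and $g_-$ be its even and odd parts, so that $ga = a(g_+ - g_-)$.
Put $p = b^N + q(b^2)$.
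It has order $r \ge 2$, and $p_- = b^N$.

(1) We have $k\langle\langle a,b \rangle\rangle/(ab+ba) = E \oplus aE$ with $E = k[[a^2,b]]$.
Since $(a^2+p)a = a(a^2+p-2b^N)$, the two-sided ideal generated by $a^2+p$ is
$(a^2+p, a^2b^N)E \oplus a(a^2+p, b^N)E$.
Therefore
\begin{equation}\label{basis}
A_{\lambda} = k[[b]]/(b^{N+r}) \ \oplus \ a \cdot k[[b]]/(b^N).
\end{equation}

\vskip 1pc

(2) A derivation $D$ is a choice of $Da = \alpha + a\delta$ and $Db = \beta + a\gamma$, written as in (\ref{basis}), for which
\[
\begin{split}
&D(ab+ba) = 2(b\alpha - p\gamma_+) + 2a\beta_+, \\
&D(a^2+p) = (p'\beta - 2p\delta_+) + a(2\alpha_+ + b^{N-1}\gamma)
\end{split}
\]
both vanish.
This gives two independent linear systems:
\begin{align}
&b\alpha \equiv p\gamma_+ \bmod b^{N+r}, && 2\alpha_+ + b^{N-1}\gamma \equiv 0 \bmod b^N; \label{first} \\
&\beta_+ \equiv 0 \bmod b^N, && p'\beta \equiv 2p\delta_+ \bmod b^{N+r}. \label{second}
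\end{align}

In (\ref{first}), the left equation says that $\alpha = (p/b)\gamma_+$ up to a multiple of $b^{N+r-1}$.
Then $\alpha_+ \equiv \gamma(0)b^{N-1} \bmod b^N$, and the right equation becomes $3\gamma(0) = 0$.
So (\ref{first}) has $1 + (N-1) = N$ independent solutions.

In (\ref{second}), the left equation says that $\beta = b\theta$, where $\theta \in k[[b]]/(b^{N+r-1})$ is even modulo $b^N$.
Such $\theta$ form a space of dimension $N+r-1-n$.
With $h = bp'/p \in k[[b]]$, the right equation becomes $h\theta \equiv 2\delta_+ \bmod b^N$.
Its even part determines $\delta_+$, while the $n$ coefficients of $\delta_-$ are free.
Its odd part is
\begin{equation}\label{odd}
h_-\theta \equiv 0 \bmod b^N, \qquad \text{where } h_- = \frac{b(p_-'p_+ - p_+'p_-)}{p_+^2 - p_-^2}.
\end{equation}
If $\lambda \ne 0$, the numerator begins with $(N-2i)\lambda_ib^{N+2i} \ne 0$, and the denominator has order $2r$.
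So (\ref{odd}) means that $\theta \equiv 0 \bmod b^{2(r-i)}$.
Since $2(r-i) < N$ and $\theta$ is even modulo $b^N$, these are $r-i$ conditions.
If $\lambda = 0$, then $h_- = 0$ and $r - i = 0$, so the same count holds.

Thus (\ref{second}) has $(N+r-1-n) + n - (r-i) = N-1+i$ independent solutions.
The total is $2N-1+i = 4n+1+i$.
\end{proof}

The Donovan-Wemyss conjecture for this family follows:

\begin{Cor}
The following conditions are equivalent:
(1) $X_{\lambda} \cong X_{\lambda'}$, (2) $A_{\lambda} \cong A_{\lambda'}$, (3) $i(\lambda) = i(\lambda')$.
In particular there are exactly $2n+1$ isomorphism classes.
\end{Cor}

\begin{proof}
Theorem~\ref{derivation} shows that (2) implies (3), and Lemma~\ref{strata} shows that (3) implies (1).
The only projective small resolutions of $X_{\lambda}$ are $Y_{\lambda}$ and its flop, and they are exchanged by $x \mapsto -x$ (\cite{Kollar}~\S 2).
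So (1) gives an isomorphism $Y_{\lambda} \cong Y_{\lambda'}$ preserving the exceptional curves, and (2) follows from Theorem~\ref{algebra}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
Aspinwall, Paul S.; Morrison, David R.
{\em Quivers from matrix factorizations}.
Commun. Math. Phys. 313 (2012), 607--633.

\bibitem{APT}
Auslander, M.; Platzeck, M. I.; Todorov, G.
{\em Homological theory of idempotent ideals}.
Trans. Amer. Math. Soc. 332 (1992), 667--692.

\bibitem{Bondal}
Bondal, Alexey.
{\em Representations of associative algebras and coherent sheaves}.
Izv. Akad. Nauk SSSR Ser. Mat. 53 (1989), 25--44.

\bibitem{Booth}
Booth, Matt.
{\em Noncommutative deformation theory, the derived quotient, and DG singularity categories}.
arXiv:1810.10060.

\bibitem{BW}
Brown, Gavin; Wemyss, Michael.
{\em Gopakumar-Vafa invariants do not determine flops}.
Commun. Math. Phys. 361 (2018), 143--154.

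\bibitem{BW2}
Brown, Gavin; Wemyss, Michael.
{\em The classification of smooth 3-fold flops}.
arXiv:2610.31073.

\bibitem{CM}
Curto, Carina; Morrison, David R.
{\em Threefold flops via matrix factorization}.
J. Algebraic Geom. 22 (2013), 599--627.

\bibitem{DW1}
Donovan, Will; Wemyss, Michael.
{\em Noncommutative deformations and flops}.
Duke Math. J. 165 (2016), 1397--1474.

\bibitem{DW2}
Donovan, Will; Wemyss, Michael.
{\em Contractions and deformations}.
Amer. J. Math. 141 (2019), 563--592.

\bibitem{Eriksen}
Eriksen, Eivind.
{\em An introduction to noncommutative deformations of modules}.
arXiv:math/0303166.

\bibitem{JKM}
Jasso, Gustavo; Keller, Bernhard; Muro, Fernando.
{\em The Donovan-Wemyss conjecture via the derived Auslander-Iyama correspondence}.
arXiv:2301.11593.

\bibitem{Kmulti}
Kawamata, Yujiro.
{\em On multi-pointed non-commutative deformations and Calabi-Yau threefolds}.
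Compositio Math. 154 (2018), 1815--1842.

\bibitem{Kperv}
Kawamata, Yujiro.
{\em Non-commutative deformations of simple objects in a category of perverse coherent sheaves}.
Selecta Math. 26 (2020), Article 43.

\bibitem{Kformal}
Kawamata, Yujiro.
{\em On non-commutative formal deformations of coherent sheaves on an algebraic variety}.
EMS Surv. Math. Sci. 8 (2021), 237--263.

\bibitem{K}
Kawamata, Yujiro.
{\em Non-commutative deformations of perverse coherent sheaves and rational curves}.
J. Algebraic Geom. 32 (2023), 59--91. arXiv:2006.09547.

\bibitem{Kollar}
Koll\'ar, J\'anos.
{\em Flops}.
Nagoya Math. J. 113 (1989), 15--36.

\bibitem{Laudal}
Laudal, O. A.
{\em Noncommutative deformations of modules}.
Homology Homotopy Appl. 4 (2002), 357--396.

\bibitem{Laufer}
Laufer, H. B.
{\em On $\mathbf{CP}^1$ as an exceptional set}.
Ann. of Math. Stud. 100, Princeton University Press, 1981, 261--275.

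\bibitem{Reid}
Reid, Miles.
{\em Minimal models of canonical 3-folds}.
Adv. Stud. Pure Math. 1 (1983), 131--180.

\bibitem{Rickard}
Rickard, Jeremy.
{\em Morita theory for derived categories}.
J. London Math. Soc. (2) 39 (1989), 436--456.

\bibitem{Ringel}
Ringel, Claus Michael.
{\em Representations of $K$-species and bimodules}.
J. Algebra 41 (1976), 269--302.

\bibitem{Segal}
Segal, Ed.
{\em The $A_{\infty}$ deformation theory of a point and the derived categories of local Calabi-Yaus}.
J. Algebra 320 (2008), 3232--3268.

\bibitem{VdB}
Van den Bergh, Michel.
{\em Three-dimensional flops and noncommutative rings}.
Duke Math. J. 122 (2004), 423--455.

\bibitem{vG}
van Garderen, Okke.
{\em Donaldson-Thomas invariants of length 2 flops}.
arXiv:2008.02591.

\bibitem{Yau}
Yau, Stephen S.-T.
{\em Continuous family of finite-dimensional representations of a solvable Lie algebra arising from singularities}.
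Proc. Nat. Acad. Sci. U.S.A. 80 (1983), 7694--7696.

\end{thebibliography}

\end{document}
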